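\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Divisibility of character values: a short proof]{A short proof that almost all character values of the symmetric group are multiples of any given prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peluse and Soundararajan proved Miller's conjecture that any fixed prime divides almost every entry in the character table of $S_N$. We give a simpler proof, in which their estimates for partitions into powers of a prime are replaced by a single Poisson probability. It also yields a better bound, valid for more primes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

On the strength of numerical evidence, Miller~\cite{Miller} conjectured that the proportion of entries in the character table of $S_N$ that are divisible by a fixed prime $q$ tends to $1$ as $N\to\infty$. Sparse families of columns were treated by Gluck~\cite{Gluck} for $q=2$ and by Morotti~\cite{Morotti} for general $q$, and Peluse~\cite{Peluse} settled the cases $q\le 13$. Peluse and Soundararajan~\cite{PS1} then proved the full conjecture, with a bound uniform in $q\le (\log N)/(\log\log N)^2$. Their work has since been extended to prime powers~\cite{PS2} and to wreath products~\cite{BM, DGMRV}.

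This note gives a simpler proof of the theorem of~\cite{PS1}, in the following stronger form. As usual, $p(N)$ is the number of partitions of $N$. Throughout, implied constants are absolute, and ``$N$ is large'' means that $N$ exceeds an absolute constant.

\begin{theorem}\label{thm1}
Let $N$ be large and let $q$ be any prime. Of the $p(N)^2$ entries in the character table of $S_N$, the number not divisible by $q$ is
\begin{equation}\label{main}
O\Big(p(N)^2 (\log N)^9 N^{-\frac{1}{2(q-1)}}\Big).
\end{equation}
In particular, this number is $O(p(N)^2N^{-\frac{1}{12q}})$ when $q\le (\log N)/(\log\log N)^2$. Moreover, almost all entries are divisible by the product of the primes up to $(\log N)/(20\log\log N)$.
\end{theorem}

The last two assertions contain Theorem 1 of~\cite{PS1}.

We keep the strategy of~\cite{Morotti, Peluse, PS1}: modulo $q$, small cycles may be merged into a long one, and few characters are non-zero on a permutation with a long cycle. The difficulty lies in showing that a long enough cycle can almost always be made. Following~\cite{Peluse}, one pools the cycles of lengths $k, kq, kq^2,\ldots$ for many values of $k$. In~\cite{PS1}, the chance of success for a given $k$ is bounded below using the number of partitions of $q^r$ into powers of $q$, divided by a value of the generating function for such partitions. Both quantities are roughly of size $q^{r^2/2}$, and each must be estimated, uniformly in $q$, precisely enough to detect what survives in the quotient.

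Neither quantity appears here. We write the multiplicities of the parts of a random partition as rescaled exponential variables, rounded down, and we pool only those parts that are small enough for the rounding to be harmless. What remains is the tail of a sum of identically distributed exponential variables, which is known exactly. Apart from Stirling's formula, the results we quote are Frobenius's formula, the Murnaghan--Nakayama rule, and the Hardy--Ramanujan asymptotic for $p(N)$.

\section{Plan of the proof}\label{sec2}

We write $\chi^\lambda_\mu$ for the value of the irreducible character of $S_N$ indexed by $\lambda$ at a permutation of cycle type $\mu$. Given the prime $q$, say that $\mu$ \emph{reaches} the positive integer $t$ if those parts of $\mu$ that lie in $\{t, t/q, t/q^2,\ldots\}$, counted with multiplicity, add up to at least $t$.

Our first proposition bounds the number of entries prime to $q$ in a column that reaches $t$. It is a variant of an argument of Morotti~\cite{Morotti}.

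\begin{proposition}\label{prop1}
If the partition $\mu$ of $N$ reaches $t$, then $q\nmid\chi^\lambda_\mu$ for at most $(t+2\sqrt N)\,p(N-t)$ partitions $\lambda$ of $N$.
\end{proposition}

The second proposition shows that most columns reach a large value of $t$. From now on, put
\[
x=\sqrt{N/\zeta(2)}=\sqrt{6N}/\pi .
\]

\begin{proposition}\label{prop2}
Let $N$ be large, let $q$ be a prime, and let $s$ be a real number with $q\le s\le\log N$. The number of partitions of $N$ that reach no integer in $[sx,(s+1)x]$ is
\[
O\Big(Np(N)\exp\big(-c\,s^{-2}\,x\,e^{-s+s/q}\big)\Big),
\]
where $c>0$ is an absolute constant.
\end{proposition}

The important factor is $e^{s/q}$, and it may help to say informally where it comes from. There are about $x$ integers $t$ in $[sx,(s+1)x]$, and each is a part of a random partition with probability about $e^{-s}$. Thus actual parts run out at $s\approx \log x$, just before Proposition~\ref{prop1} becomes useful. Requiring $t$ to be divisible by one more factor of $q$ divides the number of candidates by $q$, but provides one more size of part from which to assemble $t$. The $m$-th extra size multiplies the chance of success by about $s/m$. This trade is profitable until $m\approx s/q$, when the total gain is $(s/q)^m/m!\approx e^{s/q}$.

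The propositions are proved in Sections~\ref{sec3} and~\ref{sec4}. To combine them we use the formula of Hardy and Ramanujan~\cite{HR}, in the weak form
\begin{equation}\label{HR}
p(n)\asymp \frac1n\exp\big(2\sqrt{\zeta(2)n}\big)\qquad(n\ge1).
\end{equation}

\begin{proof}[Deducing Theorem~\ref{thm1}]
The bound \eqref{main} is trivial when $q>\frac14\log N$, so suppose that $q\le\frac14\log N$. Choose
\[
s=\frac{q}{q-1}\log\frac{x}{(\log N)^4},\qquad\text{so that}\qquad x\,e^{-s+s/q}=(\log N)^4 .
\]
Since $N$ is large, we have $q\le \frac14\log N\le s\le\log N$. By Proposition~\ref{prop2}, the number of $\mu$ that reach no integer in $[sx,(s+1)x]$ is
\[
\ll Np(N)\exp\big(-c(\log N)^2\big)\ll p(N)/N,
\]
and these columns make an acceptable contribution to \eqref{main}.

Every other $\mu$ reaches some $t\in[sx,(s+1)x]$. As $t\le N/2$ and $\sqrt{N-t}\le\sqrt N-t/(2\sqrt N)$, we see from \eqref{HR} that $p(N-t)\ll p(N)e^{-t/x}\le p(N)e^{-s}$. By Proposition~\ref{prop1}, the proportion of entries in the column $\mu$ that are not divisible by $q$ is therefore
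\[
\ll x e^{-s}\log N= x^{-\frac1{q-1}}(\log N)^{1+\frac{4q}{q-1}}\ll (\log N)^9N^{-\frac{1}{2(q-1)}} .
\]
This proves \eqref{main}.

If $q\le(\log N)/(\log\log N)^2$, then $(\log N)^9\le \exp(\frac5{12}(\log\log N)^2)\le N^{\frac{5}{12q}}$, which gives the second assertion. If $q\le(\log N)/(20\log\log N)$, then \eqref{main} is $O(p(N)^2/\log N)$. Summing over these $o(\log N)$ primes gives the third.
\end{proof}

\section{Proof of Proposition~\ref{prop1}}\label{sec3}

Put $P_n=y_1^n+\cdots+y_N^n$. Frobenius's formula (see Section 4.1 of~\cite{FH}) states that $\chi^\lambda_\mu$ is the coefficient of $\prod_{i=1}^N y_i^{\lambda_i+N-i}$ in
\[
\prod_{i<j}(y_i-y_j)\prod_{n\in\mu}P_n,
\]
the last product running over the parts of $\mu$ with multiplicity. A \emph{border strip} is a connected skew diagram containing no $2\times2$ square. By the Murnaghan--Nakayama rule (see 2.4.7 of~\cite{JK}), if $\nu$ has a part equal to $t$, then $\chi^\lambda_\nu=0$ unless $\lambda$ arises from a partition of $N-t$ by adding a border strip of $t$ boxes.

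\begin{proof}[Proof of Proposition~\ref{prop1}]
Write $t=kq^r$ with $q\nmid k$. By assumption, the parts of $\mu$ of the form $kq^j$ with $0\le j\le r$ add up to $k\ell$ for some $\ell\ge q^r$. Form $\nu$ by replacing all of these with one part equal to $t$ and $\ell-q^r$ parts equal to $k$. Since $P_{kq^j}\equiv P_k^{q^j}\pmod q$, the old parts and the new parts both contribute the factor $P_k^{\ell}$ to Frobenius's formula modulo $q$. Hence $\chi^\lambda_\mu\equiv\chi^\lambda_\nu\pmod q$ for every $\lambda$. (This congruence is well known; compare Proposition 1 of~\cite{Miller}.) It now suffices to show that a border strip of $t$ boxes can be added to a given partition $\kappa$ of $N-t$ in at most $t+2\sqrt N$ ways.

Such a strip meets $t$ consecutive diagonals, and on each it occupies just the first box outside $\kappa$. It is therefore determined by the diagonal of its south-west end, and at most $t$ strips meet the main diagonal. If a strip lies strictly above the main diagonal, then its south-west end is the box $(i,\kappa_i+1)$ for some $i$ with $\kappa_i\ge i$. This forces $i^2\le N$, so there are at most $\sqrt N$ such strips. By symmetry, at most $\sqrt N$ strips lie strictly below the main diagonal.
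\end{proof}

\section{Proof of Proposition~\ref{prop2}}\label{sec4}

Let $E_1,E_2,\ldots$ be independent exponential random variables of mean $1$, and put
\[
M_n=\lfloor xE_n/n\rfloor,\qquad\text{so that}\qquad \mathbb P(M_n=a)=e^{-an/x}(1-e^{-n/x})\quad(a\ge0).
\]
These are the geometric variables of Fristedt's model~\cite{Fristedt} for the multiplicities in a random partition. For a partition $\mu$ of $N$, let $B_\mu$ be the event that, for every $n$, the part $n$ occurs exactly $M_n$ times in $\mu$. Since
\[
-\sum_{n\ge1}\log(1-e^{-n/x})=\sum_{a\ge1}\frac{1}{a(e^{a/x}-1)}\le\zeta(2)x,
\]
it follows from \eqref{HR} that
\begin{equation}\label{atom}
\mathbb P(B_\mu)=e^{-N/x}\prod_{n\ge1}(1-e^{-n/x})\ge\exp\big(-2\sqrt{\zeta(2)N}\big)\gg\frac1{Np(N)} .
\end{equation}
This lets us pass from probabilities to counts of partitions, and plays the role of the generating function inequality in Section 5 of~\cite{PS1}.

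We also recall that a sum of $m+1$ distinct $E_n$'s exceeds $u>0$ with the same probability that a Poisson process of rate $1$ has at most $m$ points in $[0,u]$. This probability is at least $e^{-u}u^m/m!$.

\begin{proof}[Proof of Proposition~\ref{prop2}]
Put $m=\lfloor s/q\rfloor\ge1$, and let $h$ be the integer with $s\le q^h<qs$. Let $\mathcal T$ be the set of multiples of $q^{h+m}$ in $[sx,(s+1)x]$. Since $q^{1/q}\le e^{1/e}$ and $N$ is large, we have $q^{h+m}\le s^2e^{s/e}\le(\log N)^2N^{1/e}\le x$, and so
\[
|\mathcal T|\ge\frac{x}{2q^{h+m}}\ge\frac{x}{2sq^{m+1}} .
\]
For $t\in\mathcal T$, put $C_t=\{t/q^j:\ h\le j\le h+m\}$, and let $A_t$ be the event that
\[
\sum_{n\in C_t}E_n> s+4 .
\]
Distinct elements of $\mathcal T$ have ratio less than $2$, so the sets $C_t$ are disjoint and the events $A_t$ are independent.

The elements of $C_t$ add up to at most $2t/q^h\le 2(s+1)x/s\le3x$. Since $nM_n\ge xE_n-n$, on the event $A_t$ we have
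\[
\sum_{n\in C_t}nM_n\ge (s+4)x-3x\ge t .
\]
Thus if $\mu$ reaches no integer in $[sx,(s+1)x]$, then $B_\mu$ is contained in the event that no $A_t$ occurs. The events $B_\mu$ are disjoint, so by \eqref{atom} the number of such $\mu$ is
\[
\ll Np(N)\prod_{t\in\mathcal T}\big(1-\mathbb P(A_t)\big)\le Np(N)\exp\Big(-\sum_{t\in\mathcal T}\mathbb P(A_t)\Big).
\]

Finally, $\mathbb P(A_t)\ge e^{-s-4}s^m/m!$, and Stirling's formula gives $(s/q)^m/m!\ge m^m/m!\gg e^{s/q}\sqrt{q/s}$. Recalling that $q\le s$, we obtain
\[
\sum_{t\in\mathcal T}\mathbb P(A_t)\gg\frac{xe^{-s}}{sq}\cdot\frac{(s/q)^m}{m!}\gg\frac{x\,e^{-s+s/q}}{s^{3/2}q^{1/2}}\ge\frac{x\,e^{-s+s/q}}{s^2},
\]
which completes the proof.
\end{proof}

\end{document}
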